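\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TW}{\mathrm{TW}_\beta}
\newcommand{\oTW}{\overline{\mathrm{TW}}_\beta}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Tracy--Widom limits and independence across lags for the extreme eigenvalues of symmetrized auto-cross covariance matrices}
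\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the symmetrized auto-cross covariance matrices
\[
\bM_n(\tau)=\frac1{2T}\sum_{j=1}^T(\be_j\be_{j+\tau}^*+\be_{j+\tau}\be_j^*)
\]
of $n$-dimensional vectors with independent standardized real or complex components $\varepsilon_{ij}$, where $n/T\to c\in(0,\infty)$. For a fixed lag and under fourth moment conditions, Wang et al. [\emph{Ann. Appl. Probab.} \textbf{25} (2015) 3624--3683] found the almost sure limits of the extreme eigenvalues. We prove that the largest and smallest eigenvalues at all lags $1\le\tau\le\theta T$ together are asymptotically distributed as independent Tracy--Widom variables. For identically distributed components this holds if and only if $s^4\PP(|\varepsilon_{11}|>s)\to0$. The constant $\theta$ is arbitrary when $c<6$. For $c>6$ we give an explicit bound on $\theta$ and show that outliers occur at larger lags. We also obtain a Gumbel law for the maximum over the lags and, under the moment assumptions of Wang et al., the almost sure rate $n^{-2/3+o(1)}$, uniformly in the lag.
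\end{abstract}

\section{Introduction}

Let $\lambda_1(A)\ge\dots\ge\lambda_n(A)$ be the eigenvalues of an $n\times n$ Hermitian matrix $A$. The measure with mass $1/n$ at each of them is the empirical spectral distribution of $A$, and its weak limit along a sequence of matrices is the limiting spectral distribution (LSD). Given independent variables $\varepsilon_{ij}$ with mean $0$ and variance $1$, put $\be_j=(\varepsilon_{1j},\dots,\varepsilon_{nj})^\top$ and
\[
\bM_n(\tau)=\frac1{2T}\sum_{j=1}^T(\be_j\be_{j+\tau}^*+\be_{j+\tau}\be_j^*),\qquad c_n=\frac nT\to c\in(0,\infty).
\]
Jin et al. (2014) and Bai and Wang (2015) showed that, for fixed $\tau\ge1$, this matrix has an LSD which depends only on $c$. Its support is an interval $[-d(c),d(c)]$. Wang et al. (2015) proved that almost surely there are eventually no eigenvalues in a closed interval outside the support, so that the extreme eigenvalues tend to $\pm d(c)$. They assume bounded fourth moments and stochastic domination, on average, by a variable with a finite fourth moment.

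These matrices are the noise part of a dynamic factor model, whose order is estimated by counting the eigenvalues beyond $\pm d(c)$ at successive lags. To attach a significance level to such a count, one needs the fluctuations of the extreme eigenvalues. Since many lags are inspected, one also needs their joint law.

Let $B_\tau$ be the $N\times N$ matrix, $N\ge T+\tau$, with entries $1/2$ at $(j,j+\tau)$ and $(j+\tau,j)$ for $1\le j\le T$ and zeros elsewhere. Then $\bM_n(\tau)$ is a quadratic form $c_nXB_\tau X^*$ in the normalized data matrix. For $XBX^*$ with nonnegative definite $B$, edge universality is due to Knowles and Yin (2017). Ding and Yang (2018) and Yang (2019) proved it under the tail condition that Lee and Yin (2014) had found for Wigner matrices. Chen and Lyu (2026) and Ma, Fan and Misiakiewicz (2026) allow dependent coordinates, again for nonnegative definite matrices. The work closest to ours is Fan and Johnstone (2022), who treat indefinite \emph{diagonal} $B$ and real entries with all moments. By rotation invariance, their theorem applies to one extreme eigenvalue of one $\bM_n(\tau)$ when the data are real Gaussian. They expect, but do not prove, an extension to matrices that are both indefinite and nondiagonal, as $B_\tau$ is. To our knowledge the joint law over the lags was not known even for Gaussian data.

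We first define the centering and scaling. Write $T=q\tau+r$ with $0\le r<\tau$. Then $2B_\tau$ is the adjacency matrix of $r$ paths with $q+1$ edges, $\tau-r$ paths with $q$ edges and some isolated vertices. A path with $k$ edges contributes the eigenvalues $\cos(\pi j/(k+2))$, $1\le j\le k+1$, to $B_\tau$. The function
\[
h_{n,\tau}(x)=c_nx+\frac1T\sum_{j=1}^N\frac{x\lambda_j(B_\tau)}{x-\lambda_j(B_\tau)},\qquad x>\lambda_1(B_\tau),
\]
is strictly convex and has a unique minimizer $x_{n,\tau}$. Set
\begin{gather*}
d_{n,\tau}=h_{n,\tau}(x_{n,\tau}),\qquad \sigma_{n,\tau}=\bigl(\tfrac12x_{n,\tau}^4h_{n,\tau}''(x_{n,\tau})\bigr)^{1/3},\\
\chi^{\pm}_{\tau,i}=T^{2/3}\,\frac{\lambda_i(\pm\bM_n(\tau))-d_{n,\tau}}{\sigma_{n,\tau}}.
\end{gather*}
The range of lags is governed by the increasing sequence
\begin{equation}\label{kappa}
\kappa_q=(q+3)\cot^4\frac\pi{q+3}+\frac{(q+3)(q-1)}q\cot^2\frac\pi{q+3}+\frac{q+1}q,\qquad q\ge1,
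\end{equation}
which begins $\kappa_1=6$, $\kappa_2\approx24.2$. Let $\theta(c)=1/\#\{q:\kappa_q\le c\}$, so that $\theta(c)=\infty$ for $c<6$. We write $\TW$ for the Tracy--Widom distribution function and $\oTW=1-\TW$.

\begin{theorem}\label{main}
Assume:
\begin{itemize}
\item[(a)] $c_n\to c\in(0,\infty)$, $0<\theta<\theta(c)$ and $N=T+\lfloor\theta T\rfloor$.
\item[(b)] The $\varepsilon_{ij}$ are independent complex variables with $\E\varepsilon_{ij}=0$, $\E|\varepsilon_{ij}|^2=1$ and $\sup_{i,j}\E|\varepsilon_{ij}|^p<\infty$ for every $p<4$.
\item[(c)] $n^{-1/2}\max_{i\le n,\,j\le N}|\varepsilon_{ij}|\to0$ in probability.
\item[(d)] $\E\varepsilon_{ij}^2=\rho$ is a constant. Put $\beta=1$ if $|\rho|=1$ and $\beta=2$ if $|\rho|<1$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] Uniformly over all choices of $x_\tau^\pm\in(-\infty,\infty]$,
\[
\PP\bigl(\chi^+_{\tau,1}\le x_\tau^+,\ \chi^-_{\tau,1}\le x_\tau^-\text{ for all }1\le\tau\le\theta T\bigr)-\prod_{1\le\tau\le\theta T}\TW(x_\tau^+)\TW(x_\tau^-)\to0.
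\]
\item[(ii)] Fix $k$ and $L$, and let $\tau_1,\dots,\tau_L\in[1,\theta T]$ be distinct lags, possibly depending on $n$. The $2L$ vectors $(\chi^\pm_{\tau_l,i})_{i\le k}$ converge jointly in distribution to independent copies of the $k$ largest points of the Airy$_\beta$ process.
\end{itemize}
\end{theorem}

For short lags the constants are simple. Let $x_c$ be the minimizer of $h_c(x)=(c-1)x+x^2/\sqrt{x^2-1}$ on $(1,\infty)$, and put
\begin{equation}\label{dc}
d(c)=h_c(x_c),\qquad \sigma(c)=\Bigl(\frac{x_c^4(x_c^2+2)}{2(x_c^2-1)^{5/2}}\Bigr)^{1/3}.
\end{equation}
For example, $d(1)=\sigma(1)=2$. By Lemma \ref{lags}, when $\tau=o(T)$ one may replace $(d_{n,\tau},\sigma_{n,\tau})$ by $(d(c_n),\sigma(c))$ in (ii) if and only if $\tau=o(T^{1/3})$.

\begin{corollary}
Assume (a)--(d). Let $\mathcal S_n$ be any set of lags in $[1,\theta T]$ with $|\mathcal S_n|\to\infty$, and define $b_n$ by $2|\mathcal S_n|\,\oTW(b_n)=1$. Then
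\[
\PP\Bigl(\max_{\tau\in\mathcal S_n}T^{2/3}\frac{\|\bM_n(\tau)\|-d_{n,\tau}}{\sigma_{n,\tau}}\le b_n+\frac x{\beta\sqrt{b_n}}\Bigr)\to\exp(-e^{-x}).
\]
\end{corollary}

\begin{proof}
By (i) the probability is $\TW(b_n+x/(\beta\sqrt{b_n}))^{2|\mathcal S_n|}+o(1)$. Now use the tail asymptotics in Lemma \ref{tail}.
\end{proof}

For identically distributed entries the moment assumption is the best possible.

\begin{theorem}\label{iff}
Assume (a), and let the $\varepsilon_{ij}$ be i.i.d. with mean $0$ and variance $1$. For any sequence of lags $1\le\tau\le\theta T$, the following are equivalent:
\begin{itemize}
\item[(i)] $s^4\PP(|\varepsilon_{11}|>s)\to0$ as $s\to\infty$;
\item[(ii)] the conclusions of Theorem \ref{main} hold;
\item[(iii)] $\lambda_1(\bM_n(\tau))-d_{n,\tau}\to0$ in probability.
\end{itemize}
\end{theorem}

The strong limit holds with a rate, and it does not need (d).

\begin{theorem}\label{strong}
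Assume (a) and (b), and suppose that the convergence in (c) is almost sure. Then for every $\omega>0$,
\[
\max_{1\le\tau\le\theta T}\ \max_\pm\,|\lambda_1(\pm\bM_n(\tau))-d_{n,\tau}|=o(n^{-2/3+\omega})\qquad\text{a.s.}
\]
\end{theorem}

The domination condition of Wang et al. (2015) gives almost sure convergence in (c). This follows from the Borel--Cantelli lemma along dyadic blocks, because $\sum_k4^k\PP(|\xi|>\delta2^{k/2})<\infty$ when $\E|\xi|^4<\infty$. Thus Theorem \ref{strong} contains their Theorems 1.1--1.3, and \eqref{dc} is another expression for their $d(c)$.

The next result shows that the bound $\theta(c)$ in Theorem \ref{main} cannot be raised, except possibly when $c$ is one of the $\kappa_q$.

\begin{theorem}\label{outlier}
Let $c_n\to c>\kappa_q$, assume (b) and (c) with $N=2T$, and take $\tau=\lfloor(T-1)/q\rfloor$. There is $\delta>0$ such that
\[
\PP\bigl(\lambda_1(\bM_n(\tau))-\lambda_{q+1}(\bM_n(\tau))>\delta\bigr)\to1.
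\]
\end{theorem}

The truncation in Appendix A reduces these theorems to an $n\times N$ matrix $X$ with independent entries such that
\begin{equation}\label{X}
\E X_{i\mu}=0,\quad |X_{i\mu}|\le\delta_n\to0,\quad \bigl|\E|X_{i\mu}|^2-n^{-1}\bigr|\le n^{-2+o(1)},\quad \E|X_{i\mu}|^4\le n^{-2+o(1)},
\end{equation}
uniformly in $i,\mu$. Under (d) we may also assume
\begin{equation}\label{rho}
|\E X_{i\mu}^2-\rho/n|\le n^{-2+o(1)},\quad\text{with $X$ real and $\rho=1$ if $\beta=1$, and $|\rho|<1$ if $\beta=2$}.
\end{equation}
The rest of the argument works for general quadratic forms. Write $\av A=n^{-1}\tr A$, whatever the size of $A$, and $\|A\|_2$ for the Hilbert--Schmidt norm. For a real symmetric $N\times N$ matrix $B$ put
\[
Q(w)=B(I+wB)^{-1},\qquad f(w)=-w^{-1}+\av{Q(w)}.
\]
Call $B$ \emph{$K$-regular} if $N\le Kn$, $\|B\|\le K$, and there is $\fm\in[-K,0)$ with $f'(\fm)=0$ and $I+\fm B\ge K^{-1}I$. The \emph{edge} and \emph{scale} of $B$ are $d=f(\fm)$ and $\sigma=(f''(\fm)/2)^{1/3}$. Let $V$ be an $n\times n$ GOE ($\beta=1$) or GUE ($\beta=2$) matrix with off-diagonal variance $1/n$, and set
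\[
\Psi_n(x)=\PP\bigl(n^{2/3}(\lambda_i(V)-2)>x_i\text{ for }i\le k\bigr),\qquad x\in\mathbb R^k.
\]

\begin{theorem}\label{general}
Fix $K,L,k$ and assume \eqref{X} and \eqref{rho}. Let $B_1,\dots,B_L$ be $K$-regular, with edges $d_l$ and scales $\sigma_l$, and suppose that
\begin{equation}\label{sep}
\tr B_lB_{l'}\le(1-K^{-1})\|B_l\|_2\|B_{l'}\|_2\qquad(l\ne l').
\end{equation}
For $x_1,\dots,x_L\in[-\log^2n,\log^2n]^k$, let $p$ be the probability that $n^{2/3}(\lambda_i(XB_lX^*)-d_l)/\sigma_l>x_{l,i}$ for all $l\le L$ and $i\le k$. There is $\zeta>0$ such that, for every $D>0$ and all large $n$, uniformly in the $B_l$ and $x_l$,
\[
(1-n^{-\zeta})\prod_l\Psi_n(x_l+n^{-\zeta})-n^{-D}\le p\le(1+n^{-\zeta})\prod_l\Psi_n(x_l-n^{-\zeta})+n^{-D}.
\]
\end{theorem}

The error here is relative, which is what permits a number of lags of order $n$.

The proof builds on several known ideas. The linearization and the induction on spectral scales follow Knowles and Yin (2017). Local laws by cumulant expansion go back to Lee and Schnelli (2018) and He, Knowles and Rosenthal (2018). Removing a small Gaussian component by a loop equation is the method of Huang, Landon and Yau (2020) and Huang, McKenzie and Yau (2024); see also Bourgade and Huang (2026). Ma, Fan and Misiakiewicz (2026) derive loop equations for one covariance matrix from an identity of the same kind as \eqref{Pid}. Independence of spectra was deduced from two-resolvent estimates by Bao et al. (2025) and Kolupaiev (2025) in other models, and comparisons were iterated to reach small probabilities by Erd\H os and Xu (2023). The main new step is Lemma \ref{two}, which both closes the loop equation for an indefinite $B$ and decouples different $B$'s. It needs only a crude resolvent bound, and that bound survives entries as large as $o(\sqrt n)$.

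Section 2 lists the results that we quote, and Section 3 states some elementary lemmas. Sections 4 and 5 give a preliminary and a refined rate for the resolvent. Theorem \ref{general} is proved in Section 6 and Theorems \ref{main}--\ref{outlier} in Section 7. The Appendices contain the truncation and the proofs for Section 3.

\section{Mathematical tools}

An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-n^{-D}$ for every $D$ and all large $n$, uniformly in any parameters. We write $\xi\prec\xi'$ if $|\xi|\le n^\omega\xi'$ w.o.p. for every $\omega>0$. The symbols $\lesssim$ and $\asymp$ hide constants.

\begin{lemma}[Cumulant expansion; see He and Knowles (2017)]\label{cum}
Let $\xi$ be a centered complex variable with $|\xi|\le r$, let $F$ be smooth on $\mathbb C$, and let $\ell\ge1$. Write $|\nabla^kF|$ for the largest modulus of a $k$th derivative in $\xi,\bar\xi$. Then
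\begin{multline*}
\bigl|\E\xi F(\xi)-\E|\xi|^2\,\E\partial_{\bar\xi}F(\xi)-\E\xi^2\,\E\partial_\xi F(\xi)\bigr|\\
\le C_\ell\sum_{k=2}^\ell\E|\xi|^{k+1}\,\E|\nabla^kF(\xi)|+C_\ell\,\E|\xi|^{\ell+2}\sup_{|y|\le r}|\nabla^{\ell+1}F(y)|.
\end{multline*}
For a centered Gaussian $\xi$, and $F$ with polynomially bounded derivatives, the left-hand side is zero.
\end{lemma}

\begin{lemma}[Bandeira and van Handel (2016), Corollary 3.12 and Remark 3.13]\label{norm}
Let $Y$ be an $n\times n$ real symmetric matrix whose entries on and above the diagonal are independent, centered and bounded by $r$, with $\sum_j\E Y_{ij}^2\le v^2$ for all $i$. Then $\PP(\|Y\|\ge Cv+s)\le n\exp(-s^2/(Cr^2))$ for $s>0$, where $C$ is absolute.
\end{lemma}

\begin{lemma}[Landon and Yau (2017), Theorem 3.1]\label{LY}
Fix $C,\delta,k$ and a small $\omega>0$, and put $\eta_*=n^{-2/3+\omega}$ and $t_*=n^{-1/3+\omega}$. Let $H$ be a nonrandom matrix in the symmetry class of $V$, and let $g(z)=\av{(H-z)^{-1}}$. Suppose that $\|H\|\le C$, $\lambda_1(H)<d+\eta_*$ and
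\[
C^{-1}\le\frac{\Im g(z)}{\Im\sqrt{z-d}}\le C\qquad\text{for }|\Re z-d|\le\delta,\ \eta_*\le\Im z\le10.
\]
For $s>0$ let $\hat\xi_s$ be the minimizer and $\hat d_s$ the minimum of $\xi-sg(\xi)$ over $\xi>\lambda_1(H)$, and put $\hat\sigma_s=(s^3|g''(\hat\xi_s)|/2)^{1/3}$. There are a constant $\zeta>0$, a time $s\in[t_*/2,t_*]$ and a coupling of $V$ with a copy $V'$ such that, w.o.p.,
\[
\bigl|\hat\sigma_s^{-1}\bigl(\lambda_i(H+\sqrt{t_*}V)-\hat d_{t_*}\bigr)-(\lambda_i(V')-2)\bigr|\le n^{-2/3-\zeta},\qquad i\le k.
\]
\end{lemma}

We have reflected their statement to the right edge; $s$ is their $t_0$. Landon and Yau announce the result for both symmetry classes and write it out for $\beta=1$. For general $\beta$ see also Adhikari and Huang (2020). Square roots are always taken in the upper half plane.

\begin{lemma}[Tracy and Widom (1994, 1996); Baik, Buckingham and DiFranco (2008)]\label{tail}
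The vector $(n^{2/3}(\lambda_i(V)-2))_{i\le k}$ converges in distribution to the $k$ largest points of the Airy$_\beta$ process. The largest has the continuous distribution function $\TW$, and $\oTW(x)\sim C_\beta x^{-3\beta/4}\exp(-\frac{2\beta}3x^{3/2})$ as $x\to\infty$, with $C_\beta>0$.
\end{lemma}

\section{Some technical lemmas}

The lemmas of this section are proved in Appendix B. Let $B$ be $K$-regular, let $X$ satisfy \eqref{X}, let $V$ be independent of $X$, and let $0\le t\le n^{-1/4}$. For $z=u+i\eta$ define
\begin{gather*}
H=XBX^*+\sqrt t\,V,\qquad R=(H-z)^{-1},\qquad g=\av R,\\
W=\begin{pmatrix}\sqrt t\,V&X\\X^*&0\end{pmatrix},\qquad
G=\begin{pmatrix}R&RXB\\BX^*R&BX^*RXB-B\end{pmatrix},\qquad
J=\begin{pmatrix}I_n&0\\0&0\end{pmatrix}.
\end{gather*}
Blocks are denoted by superscripts, and $\tilde g=\av{G^{22}}$. The index $i$ runs over the first block, $\mu$ over the second, and $a,b$ over both. The coordinate vectors are $\ff_a$, and $G_{\bx\by}=\bx^*G\by$.

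Put $f_t(w)=f(w)-tw$. For $\eta>0$ the equation $f_t(m)=z$ has a solution $m=m(z)$ which is the Stieltjes transform of a probability measure with bounded support [Silverstein and Bai (1995) for $t=0$, and free convolution with the semicircle law, Biane (1997), for $t>0$]. Define
\begin{gather*}
\cP(w)=w(z-f_t(w)),\qquad \Lambda=|g-m|,\\
\Pi=\diag(mI_n,-Q(m)),\qquad A(w)=\diag(I_n,-wQ(w)),\\
S[G]=\diag\bigl((t\av{G^{11}}+\av{G^{22}})I_n,\ \av{G^{11}}I_N\bigr),\qquad \cD=(W+S[G])G.
\end{gather*}

\begin{lemma}\label{det}
We have $|\fm|\asymp\sigma\asymp1$ and
\begin{equation}\label{crit}
\fm^2\av{Q(\fm)^2}=1,\qquad \av{Q(\fm)^2-\fm Q(\fm)^3}=-\fm\sigma^3.
\end{equation}
The function $f_t$ has a critical point $\fm_t=\fm+O(t)$, and $d_t=f_t(\fm_t)$ satisfies $\partial_td_t=-\fm_t$. There is $\delta_0>0$ such that, for any large constant $C_0$, on
\[
\mathbf D=\{u+i\eta:\ d_t-\delta_0\le u\le C_0,\ n^{-3/4}\le\eta\le C_0\}
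\]
we have, with $\alpha=|z-d_t|^{1/2}$,
\[
|m|\asymp1,\quad\|(I+mB)^{-1}\|\lesssim1,\quad\Im m\asymp\Im\sqrt{z-d_t},\quad|m-\fm_t|\lesssim\alpha,\quad|\cP'(m)|\asymp\alpha.
\]
On $(d_t,\infty)$ the function $m$ is analytic and is the inverse of $f_t$ restricted to $(\fm_t,0)$.
\end{lemma}

Call $w$ \emph{admissible} if $|w|+\|(I+wB)^{-1}\|\le C_1$. We take $C_1$ so large that this includes the disc $|w|\le1/C_0$ and, for each $z\in\mathbf D$, a disc $|w-m|\le\delta_1$ of fixed small radius.

\begin{lemma}\label{stab}
Consider a vertical segment in $\mathbf D$ which reaches up to $\eta=C_0$. Let $\Theta=o(1)$ be a positive nonincreasing function of $\eta$ on it. If $|\cP(g)|\le\Theta$ at all points of the segment where $g$ is admissible, then $\Lambda\lesssim\Theta/\sqrt{\alpha^2+\Theta}$ on the whole segment.
\end{lemma}

\begin{lemma}\label{res}
(i) The following identities hold:
\begin{gather}
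\Pi-G=\Pi(W+S[\Pi])G,\label{Piid}\\
\tilde g+\av{Q(g)}=\av{Q(g)\cD^{22}},\qquad \cP(g)=\av{A(g)\cD}.\label{Pid}
\end{gather}
(ii) For a unit vector $\bx$, $\|JG\bx\|^2=\|JG^*\bx\|^2=\Im G_{\bx\bx}/\eta$. If $\|W\|\lesssim1$, then
\[
\|G\bx\|^2+\|G^*\bx\|^2\lesssim1+\Im G_{\bx\bx}/\eta,\qquad\|G\|\lesssim1+1/\eta,\qquad\|G\|_2^2\lesssim n+n\Im g/\eta.
\]
(iii) For $s\ge1$, $|G_{\bx\bx}(u+i\eta/s)|\le2s|G_{\bx\bx}(u+i\eta)|$.

\noindent(iv) If $X_{i\mu}$ is changed by at most $r$, where $r\max_{a,b}|G_{ab}|\le1/4$, then $G$ becomes $G-\sum_{a,b\in\{i,\mu\}}y_{ab}G\ff_a\ff_b^*G$ with $|y_{ab}|\le2r$.
\end{lemma}

\begin{lemma}\label{lags}
Assume (a).

\noindent(i) There is $K$ such that, for large $n$, all the matrices $\pm B_\tau$, $1\le\tau\le\theta T$, are $K$-regular. Their edge and scale satisfy $c_nd=d_{n,\tau}$ and $c_n\sigma n^{-2/3}=\sigma_{n,\tau}T^{-2/3}$.

\noindent(ii) If $\tau=o(T)$, then $\sigma_{n,\tau}\to\sigma(c)$ and
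\[
d_{n,\tau}=d(c_n)-\frac\tau T\Bigl\{x_c\Bigl(\frac{x_c}{\sqrt{x_c^2-1}}-1\Bigr)^2+o(1)\Bigr\}.
\]
\end{lemma}

We shall use three conventions. First, the quantities that we bound are Lipschitz, with constants polynomial in $n$, in $z\in\mathbf D$ and in admissible $w$. By a net argument, a bound that holds w.o.p. at each point holds w.o.p. at all points. Second, every variable whose expectation is taken has moments bounded by powers of $n$, since $\|(I+gB)^{-1}\|\le|g|/\Im g\le(\|H\|+|z|)^2/\eta^2$. Exceptional events therefore contribute $O(n^{-D})$.

Third, let $\partial_{ab}$ be the derivation with $\partial_{ab}G=-G\ff_a\ff_b^*G$. It acts on conjugates through $G(z)^*=G(\bar z)$. Then $\partial_{i\mu}$ and $\partial_{\mu i}$ are the derivatives in $X_{i\mu}$ and $\bar X_{i\mu}$, and the leading term in Lemma \ref{cum} for $\E W_{ab}F$ is
\[
\E(s_{ab}\partial_{ba}+r_{ab}\partial_{ab})F.
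\]
Here $s_{ab}=\E|W_{ab}|^2$ and $r_{ab}=\E W_{ab}^2$ outside the upper left block. In that block $s_{ab}=t/n$, $r_{ab}=(2/\beta-1)t/n$, and there is no error term. Note also that $\partial_zG=GJG$ and $\partial_{ab}g=-n^{-1}(GJG)_{ba}$.

\section{A preliminary convergence rate of the resolvent}

Condition \eqref{rho} is not used in this section or the next. Put $\zeta_0=1/200$.

\begin{proposition}\label{weak}
We have $\|W\|\lesssim1$ w.o.p. Uniformly in $z\in\mathbf D$, nonrandom unit vectors $\bx,\by$ and nonrandom matrices $C$ with $\|C\|\le1$, w.o.p.,
\[
(G-\Pi)_{\bx\by}=o(1),\qquad\Im G_{\bx\bx}\lesssim\Im m+n^{-\zeta_0},\qquad|\av{C(G-\Pi)}|\lesssim n^{-\zeta_0}.
\]
\end{proposition}

\subsection{Conditioning on the large entries}

Let $\phi=1/40$, and call an entry large if $|X_{i\mu}|>n^{-\phi}$. This has probability at most $n^{-2+4\phi+o(1)}$. Hence w.o.p. there are at most $n^{5\phi}$ large entries. The probability that some row or column has $k$ of them is $O(n\cdot n^{(5\phi-1)k})$, so w.o.p. each row and column has at most $\delta_n^{-1/2}$.

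For the rest of this section we condition on the positions and values of the large entries, in a configuration with these two properties. The entries remain independent. Write $W=U+Y$, where $U$ is the conditional mean. At the other positions $|U_{i\mu}|\prec n^{-2+3\phi}$, and so
\begin{equation}\label{U}
\|U\|=o(1),\qquad\sum_{a,b}|U_{ab}|\lesssim n^{5\phi}.
\end{equation}
The variables $Y_{i\mu}$ are centered and bounded by $2n^{-\phi}$. They vanish at the large positions, and their variance elsewhere is $n^{-1}+O(n^{-2+3\phi})$. Also
\begin{equation}\label{Ymom}
\E|Y_{i\mu}|^{k+1}\prec n^{-3/2-(k-2)\phi},\qquad k\ge2.
\end{equation}
Apply Lemma \ref{norm} to the symmetric dilations of the real and imaginary parts of $(Y_{i\mu})$. Since $\|V\|\le3$ w.o.p., we get $\|W\|\lesssim1$ w.o.p. We now fix $C_0\ge10$ so large that $\|H\|+|d_t|+1\le C_0$ w.o.p.

By \eqref{Piid}, the matrix $\cE=\Pi(Y+S[G])G$ has the second expression
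\begin{equation}\label{cE}
\cE=\Pi-(I+\Pi U)G+\Pi S[G-\Pi]G.
\end{equation}

\subsection{A moment bound for $\cE$}

Let $\delta=\phi/100$. Suppose that at a point $z\in\mathbf D$
\begin{equation}\label{apriori}
G_{\bx\by}\prec n^\delta\quad\text{uniformly in nonrandom unit vectors }\bx,\by.
\end{equation}
We show that then
\begin{equation}\label{Ebound}
\cE_{\bx\by}\prec n^{-\phi/2}.
\end{equation}
Since $\eta\ge n^{-3/4}$, Lemma \ref{res}(ii) gives
\begin{equation}\label{ward}
\|G\by\|+\|G^*\by\|\prec n^{1/2-5\phi+\delta}.
\end{equation}
Put $\xi=\cE_{\bx\by}$, $F=\xi^{p-1}\bar\xi^p$ and $\bv=\Pi^*\bx$. Then
\[
\E|\xi|^{2p}=\sum_{a,b}\bar v_a\E[Y_{ab}G_{b\by}F]+\E[(S[G]G)_{\bv\by}F].
\]
We apply Lemma \ref{cum} to each $Y_{ab}$, with $s_{ab},r_{ab}$ now denoting the second moments of $Y$. By \eqref{cE}, $\xi$ is a constant plus three terms $G_{\bx'\by}$, with nonrandom bounded vectors $\bx'$ and coefficients that are affine in $g,\tilde g$. Hence for $j\ge1$
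\begin{equation}\label{der}
|\nabla^j\xi|\prec n^{3j\delta},\qquad|\nabla^jG_{b\by}|\prec n^{j\delta}(|G_{a\by}|+|G_{b\by}|),
\end{equation}
where $\nabla$ refers to the entry $(a,b)$.

Consider the leading terms. The term $s_{ab}\partial_{ba}G_{b\by}=-s_{ab}G_{bb}G_{a\by}$ cancels $(S[G]G)_{\bv\by}$, up to an error $\prec n^{2\delta}(n^{5\phi-1}+n^{3\phi-1/2})$ caused by the variances. In every other leading term the index $a$ occurs in exactly one resolvent factor. We sum over $a$ first. The weights $s_{ab}\bar v_a$ or $r_{ab}\bar v_a$ replace $\ff_a$ by a nonrandom vector of norm $O(1/n)$, to which \eqref{apriori} and \eqref{ward} apply. The term $r_{ab}\partial_{ab}G_{b\by}$ thus gives
\[
n^{\delta-1}\sum_b|G_{b\by}|\prec n^{-5\phi+2\delta}
\]
times $|\xi|^{2p-1}$. The terms in which $F$ is differentiated give $|\xi|^{2p-2}$ times a bounded number of sums
\[
n^{2\delta-1}\sum_b|G_{b\by}|\bigl(|G_{b\by}|+|G_{\bx'b}|+n^{-10\phi+2\delta}\bigr)\prec n^{-10\phi+4\delta}.
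\]
The last summand in the bracket comes from differentiating $g$ or $\tilde g$.

Next, by \eqref{ward},
\[
\sum_{a,b}|v_a|(|G_{a\by}|+|G_{b\by}|)\prec n^{3/2-5\phi+\delta}.
\]
With \eqref{Ymom} and \eqref{der}, the terms with $k\ge2$ derivatives are therefore
\[
\prec n^{-(k+3)\phi+(3k+1)\delta}\sum_{0\le j\le k\wedge(2p-1)}\E|\xi|^{2p-1-j}.
\]
The prefactor is at most $n^{-(k+1)\phi/2}$. Finally, by Lemma \ref{res}(iv), \eqref{apriori} persists when one entry is changed by $O(n^{-\phi})$. The last term in Lemma \ref{cum} then contributes $\prec n^{2-\ell\phi+3(\ell+1)\delta+Cp\delta}$, which is less than $n^{-p\phi}$ for large $\ell$. Altogether,
\[
\E|\xi|^{2p}\prec\sum_{j=1}^{2p}n^{-j\phi/2}\,\E|\xi|^{2p-j}.
\]
Since $p$ is arbitrary, the inequalities of H\"older and Markov give \eqref{Ebound}.

\subsection{Induction on the scale}

The bound \eqref{apriori} is trivial for $\eta\ge n^{-\delta}$. Suppose that it holds on $\mathbf D\cap\{\eta\ge\eta_1\}$. We have $\Pi\cD=\cE+\Pi UG$, and the trace norm of $UG$ is $O(n^{5\phi+3/4})$ by \eqref{U}. Hence \eqref{Ebound} gives $\av{C\Pi\cD}\prec n^{-\phi/2}$ for nonrandom bounded $C$.

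For admissible $w$, both $A(w)$ and $\diag(0,Q(w))$ have the form $C\Pi$ with bounded $C$, because $Q(w)=(I+wB)^{-1}(I+mB)Q(m)$. The estimate holds for all such $w$ at once, so we may take $w=g$ in \eqref{Pid}. Thus $\cP(g)$ and $\tilde g+\av{Q(g)}$ are $\prec n^{-\phi/2}$ wherever $g$ is admissible. Lemma \ref{stab} gives $\Lambda\prec n^{-\phi/4}$, and then $\|S[G-\Pi]\|\prec n^{-\phi/4}$.

Put $\Pi_U=(I+\Pi U)^{-1}\Pi$. The matrix $S[G-\Pi]$ is scalar on each block, so \eqref{cE}--\eqref{Ebound} yield
\begin{equation}\label{PiU}
(G-\Pi_U)_{\bx\by}\prec n^{-\phi/4+\delta}.
\end{equation}
In particular $G_{\bx\by}\prec1$ for $\eta\ge\eta_1$. By Lemma \ref{res}(iii) and polarization, \eqref{apriori} holds for $\eta\ge\eta_1n^{-\delta}$. After boundedly many steps we have \eqref{PiU} on all of $\mathbf D$.

To finish, note that $\phi/4-\delta>\zeta_0$ and
\[
\Pi_U-\Pi=-\Pi_UU\Pi,\qquad\Im\Pi_U=(I+\Pi U)^{-1}(\Im\Pi)(I+U\Pi^*)^{-1},\qquad\|\Im\Pi\|\lesssim\Im m.
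\]
Together with \eqref{U} these give the three bounds of Proposition \ref{weak}. They are uniform in the conditioning, so they hold unconditionally.

\section{A refined convergence rate of the Stieltjes transform}

\begin{proposition}\label{rigid}
Uniformly on $\mathbf D$, $\Lambda\prec(n\eta)^{-1}$. Moreover, $\lambda_1(H)-d_t\prec n^{-2/3}$.
\end{proposition}

\subsection{An expansion of $\E[\cP(g)F]$}

A \emph{variation} of $X$ will mean the replacement of one entry by any number of modulus at most $\delta_n$. For a smooth function $F$ of resolvents, define
\[
[F]=\max_{i,\mu}\ \sup\ \sum_{k=0}^3|\nabla^kF|,\qquad\{F\}=\frac1n\Bigl(\sum_{a,b}|\partial_{ab}F|^2\Bigr)^{1/2},
\]
where $\nabla$ refers to the entry $(i,\mu)$ and the supremum is over its variations. Put
\[
\psi=\frac{\Im g}{n\eta},\qquad\vartheta=\frac{\max_a\Im G_{aa}}{n\eta}.
\]
Proposition \ref{weak} and Lemma \ref{res}(ii) show that, w.o.p., for $|w-m|\le\delta_1$, $0\le k\le3$ and $1\le j\le3$,
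\begin{gather}
|G_{ab}|+|(GA^{(k)}(w))_{ab}|\lesssim1,\qquad|\nabla^jg|\lesssim\vartheta\lesssim(n\eta)^{-1},\label{b1}\\
\|G\|_2\lesssim n\sqrt\psi,\qquad\{g\}\lesssim\sqrt\psi/(n\eta),\qquad\psi\gtrsim1/n.\label{b2}
\end{gather}
Here we used $|(GJG)_{ab}|\le n\vartheta$ and $\|GJG\|_2\le\|G\|\|G\|_2$. Since $\delta_n\to0$, Lemma \ref{res}(iv) shows that \eqref{b1} persists under variations, and that a variation changes $g$ by $O(\vartheta)$.

\begin{lemma}\label{expand}
Let $z\in\mathbf D$, and write $A=A(g)$. Then $\E[\cP(g)F]=\E\mathcal M+O(\E\mathcal R+n^{-D})$, where
\begin{align*}
\mathcal M&=\frac1n\sum_{a,b}(GA)_{ba}\bigl(s_{ab}\partial_{ba}F+r_{ab}\partial_{ab}F-r_{ab}G_{ba}F\bigr),\\
0\le\mathcal R&\prec\Bigl(\frac\psi{n\eta}+\sqrt{\frac\psi n}\Bigr)[F]+\frac{\{F\}}{\sqrt n}.
\end{align*}
Also $|\mathcal M|\lesssim\psi|F|+\sqrt\psi\,\{F\}$ w.o.p.
\end{lemma}

\begin{proof}
By \eqref{Pid}, $\cP(g)=n^{-1}\sum_{a,b}W_{ab}(GA)_{ba}+\av{AS[G]G}$. Apply Lemma \ref{cum} with $\ell=2$ to $(GA)_{ba}F$.

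Among the leading terms, $-s_{ab}G_{bb}(GA)_{aa}$ cancels $\av{AS[G]G}$ up to an error $\prec1/n$. Differentiating $A(g)$ gives at most $Cn^{-1}\|G\|_2\{g\}\lesssim\psi/(n\eta)$. Both errors are multiplied by $F$. The other leading terms form $\mathcal M$, which is bounded by the Cauchy--Schwarz inequality and \eqref{b2}.

The terms with two derivatives carry the factor $n^{-1}\E|W_{ab}|^3\prec n^{-5/2}$. A second derivative of $G$ in $(GA)_{ba}$ produces $G_{ba_1}G_{b_1a_2}(GA)_{b_2a}$ with $\{a_1,b_1\}=\{a_2,b_2\}=\{a,b\}$. The three factors cannot all be diagonal entries. It follows that each term of $\nabla^2((GA)_{ba}F)$ is bounded either by $C|\nabla F|$, or by $C[F]$ times $|\nabla g|$ or the modulus of an $(a,b)$ or $(b,a)$ entry of $G$ or $GA^{(k)}$. By \eqref{b2} the sum over $a,b$ is $O(n^2\{F\}+n^2\sqrt\psi\,[F])$.

The last term in Lemma \ref{cum} contributes $\prec n^{-1}[F]$, by \eqref{X} and \eqref{b1}. Since $1/n\lesssim\sqrt{\psi/n}$, the lemma follows.
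\end{proof}

\subsection{Convergence rate of $g-m$}

Take $F=\cP^{p-1}\bar\cP^p$, where $\cP$ and $\cP'$ are evaluated at $g$. By \eqref{b1} and \eqref{b2},
\[
[F]\lesssim(|\cP|+|\cP'|\vartheta+\vartheta^2)^{2p-1},\qquad\{F\}\lesssim|\cP|^{2p-2}|\cP'|\sqrt\psi/(n\eta).
\]
Suppose that $\psi\prec\psi_0$, $\cP'\prec\alpha_0$ and $\vartheta\prec\vartheta_0$ with nonrandom right-hand sides. Lemma \ref{expand} gives
\[
\E|\cP|^{2p}\prec\psi_0\,\E(|\cP|+\alpha_0\vartheta_0+\vartheta_0^2)^{2p-1}+\frac{\psi_0\alpha_0}{n\eta}\,\E|\cP|^{2p-2}+n^{-D},
\]
and hence
\begin{equation}\label{Pbound}
\cP(g)\prec\psi_0+\alpha_0\vartheta_0+\vartheta_0^2+\sqrt{\psi_0\alpha_0/(n\eta)}.
\end{equation}
Assume that $\Lambda\prec\Lambda_0=(n\eta)^{-s}$ on $\mathbf D$ for some $s\in[0,1)$; this is true for $s=0$. We may take $\alpha_0=\alpha+\Lambda_0$, $\psi_0=\alpha_0/(n\eta)$ and $\vartheta_0=1/(n\eta)$. Then $\cP(g)\prec(\alpha+\Lambda_0)/(n\eta)$, and this bound is nonincreasing in $\eta$. Lemma \ref{stab} gives $\Lambda\prec(n\eta)^{-(1+s)/2}$. By iteration, $\Lambda\prec(n\eta)^{-1}$.

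\subsection{Location of the largest eigenvalue}

Fix a small $\omega>0$. Let $\eta=n^{-2/3}$ and $d_t+n^{-2/3+\omega}\le u\le C_0$. Then $\alpha\ge n^{-1/3+\omega/2}$, $\Im m\lesssim n^{-1/3-\omega/2}$ and $\Lambda\prec n^{-1/3}$. In \eqref{Pbound} we may take $\psi_0=n^{-2/3}$, $\alpha_0=\alpha$ and, by Proposition \ref{weak}, $\vartheta_0=n^{-1/3-\zeta_0}$. Since $\Lambda=o(\alpha)$ w.o.p., Taylor's formula gives
\[
\Lambda\lesssim|\cP(g)|/\alpha\prec n^{-1/3}(n^{-\omega/4}+n^{-\zeta_0}).
\]
So w.o.p. $\Im g=o(n^{-1/3})$ for all such $u$. An eigenvalue at $u$ would force $\Im g\ge(n\eta)^{-1}=n^{-1/3}$. Hence $\lambda_1(H)\le d_t+n^{-2/3+\omega}$ w.o.p.

Now let $\eta=n^{-2/3+\omega}$, and let $s$ be a large constant. If $\lambda_1(H)\le d_t-s\eta$, then
\[
\frac{\Im g(d_t+i\eta)}\eta\le2\,\frac{\Im g(d_t+is\eta)}{s\eta}.
\]
W.o.p. the two ratios are of order $\eta^{-1/2}$ and $(s\eta)^{-1/2}$, so this is impossible for large $s$. Proposition \ref{rigid} is proved.

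\section{Comparison with independent Gaussian ensembles}

We now prove Theorem \ref{general}. Let $V_1,\dots,V_L$ be independent copies of $V$, independent of $X$, and put
\[
H_l=XB_lX^*+\sqrt t\,V_l,\qquad0\le t\le t_*=n^{-1/3+\omega},
\]
where $\omega$ is a small constant. The objects of Section 3 receive a subscript $l$. We write $\fm_l$ for the critical point at $t=0$ and $Q_l=Q_l(\fm_l)$. Derivatives in $X$ act on all the resolvents, and derivatives in $V_l$ act only on $G_l$. The notation $O_\omega(y)$ means a bound $n^{C\omega}y$ which holds w.o.p., with $C$ absolute.

\subsection{Smoothing the counting functions}

Enumerate the triples $(l,i,x_{l,i})$ as $(l_j,k_j,x_j)$, $j\le Lk$. For $|h|\le1$ let
\[
p_t(h)=\PP\bigl(\mathcal N_j(x_j-h)\ge k_j\text{ for all }j\bigr),
\]
where $\mathcal N_j(x)$ counts the eigenvalues of $H_{l_j}$ above $d_{l_j,t}+\sigma_{l_j}n^{-2/3}x$. Thus $p=p_0(0)$. We smooth these counts as in Erd\H os, Yau and Yin (2012). Put $h_0=n^{-\omega}$, $\eta_*=n^{-2/3+\omega}$, $\eta_0=n^{-2/3-3\omega}$ and
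\[
I_j=d_{l_j,t}+\bigl[\sigma_{l_j}n^{-2/3}(x_j-h-h_0),\ \eta_*\bigr],\qquad
Z_j=\frac n\pi\int_{I_j}\Im g_{l_j}(y+i\eta_0)\,dy=n\int g_{l_j}\,d\nu_j.
\]
Here $\nu_j$ is a complex measure on $I_j\pm i\eta_0$. It has total mass zero and total variation $O(\eta_*)$.

Each eigenvalue $\lambda$ contributes a number in $[0,1]$ to $Z_j$. If its distance to both ends of $I_j$ is at least $\sigma_{l_j}n^{-2/3}h_0$, this number differs from $1_{I_j}(\lambda)$ by at most
\[
Cn^{-2\omega}\frac{\eta_*^2}{(\lambda-d_{l_j,t})^2+\eta_*^2}.
\]
By Proposition \ref{rigid}, w.o.p. these errors add up to $Cn^{1-2\omega}\eta_*\Im g_{l_j}(d_{l_j,t}+i\eta_*)\lesssim n^{-\omega/2}$, and no eigenvalue exceeds $d_{l_j,t}+\eta_*/2$. Hence, w.o.p.,
\[
\mathcal N_j(x_j-h)-\tfrac18\le Z_j\le\mathcal N_j(x_j-h-2h_0)+\tfrac18.
\]
Choose a smooth $\varphi$ with values in $[0,1]$, equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[-1/4,\infty)$. Put
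\[
\Phi=\prod_j\varphi(Z_j-k_j),\qquad\Xi=\{Z_j\ge k_j-3/4\text{ for all }j\}.
\]
Then
\begin{equation}\label{sandwich}
p_t(h)-n^{-D}\le\E\Phi\le\PP(\Xi)\le p_t(h+2h_0)+n^{-D}.
\end{equation}
An \emph{observable} $F$ is $\Phi$ or one of its partial derivatives of order at most two in the $Z_j$. It is real, and we write $F_j=\partial F/\partial Z_j$.

Let $\mathbf W_l=\{z:|z-d_{l,t}|\le3\eta_*,\ |\Im z|\ge\eta_0/2\}$. Estimates in the lower half plane follow by conjugation. On $\mathbf W_l$, Propositions \ref{weak} and \ref{rigid} give
\begin{equation}\label{window}
g_l-\fm_l=O_\omega(n^{-1/3}),\quad\psi=O_\omega(n^{-2/3}),\quad\vartheta=O_\omega(n^{-1/3-\zeta_0}),\quad\|G_l\|_2=O_\omega(n^{2/3}).
\end{equation}
By \eqref{b1}, the first three derivatives of $Z_j$ in an entry of $X$, and the change of $Z_j$ under a variation, are $O_\omega(n^{-\zeta_0})$. In particular, w.o.p., outside $\Xi$ an observable vanishes for all variations of $X$. With \eqref{b2} we obtain
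\begin{equation}\label{obs}
[F]=O_\omega(1_\Xi),\qquad\{F\}=O_\omega(n^{-1/3}1_\Xi).
\end{equation}
Put
\[
\mathrm{err}=n^{-\zeta_0+C\omega}\PP(\Xi)+n^{-D},
\]
where the absolute constant $C$ may increase from line to line and $D$ is arbitrary. We write $\xi\simeq\xi'$ if $\E[(\xi-\xi')F]=O(\mathrm{err})$ for every observable $F$.

\subsection{Products of two resolvents}

Let $z\in\mathbf W_l$, $w\in\mathbf W_{l'}$ and $G=G_l(z)$. Let $(\hat G,\varrho)$ be either $(G_{l'}(w),1)$ or $(G_{l'}(w)^\top,\rho)$. The two choices coincide when $\beta=1$. Define
\[
\cT(\hat G)=n^{-4/3}\bigl\{\varrho\tr(GJ\hat G)^{22}-\bar\varrho\,\fm_l\tr Q_l(\hat GJG)^{22}\bigr\}.
\]

\begin{lemma}\label{two}
If $l'=l$ and $\varrho=1$, then $\cT(\hat G)\simeq-\fm_l\sigma_l^3\,n^{-4/3}\tr R_l(z)R_l(w)$. In all other cases $\cT(\hat G)\simeq0$.
\end{lemma}

\begin{proof}
Put $\Gamma=n^{-4/3}GJ\hat G$, $\mathsf a=\tr\Gamma^{11}$ and $\mathsf b(C)=\tr C\Gamma^{22}$, where $C$ is a nonrandom bounded $N\times N$ matrix. We identify $C$ with $\diag(0,C)$ when needed. By \eqref{window}, the trace norm of $\Gamma$ is $O_\omega(1)$. By Lemma \ref{res}(ii), (iv) and Proposition \ref{weak}, the entries of $\Gamma$ and $\Gamma C$ and their first two derivatives are $O_\omega(n^{-2/3})$, also after a variation.

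Apply Lemma \ref{cum} with $\ell=1$ to the sums
\[
\sum_{i,\mu}\E[X_{i\mu}\Gamma_{\mu i}F]\qquad\text{and}\qquad\sum_{i,\mu}\E[\bar X_{i\mu}(\Gamma C)_{i\mu}F].
\]
By \eqref{obs}, the remainder is the expectation of a quantity $O_\omega(n^2n^{-3/2}n^{-2/3}1_\Xi)=O_\omega(n^{-1/6}1_\Xi)$. Replacing the second moments by $1/n$ and $\rho/n$ costs less than this. The terms in which $F$ is differentiated are $O(\|\Gamma\|_2\{F\})=O_\omega(n^{-1/3}1_\Xi)$. Next,
\[
\partial_{ab}\Gamma=-G\ff_a\ff_b^*\Gamma-\Gamma\ff_a\ff_b^*\hat G,
\]
with $a$ and $b$ exchanged in the last term if $\hat G$ is a transpose. Each resulting term is a product of two diagonal entries or of two off-diagonal entries. The latter add up to $O(n^{-1}\|\Gamma\|_2(\|G\|_2+\|\hat G\|_2))=O_\omega(n^{-1/3})$. Keeping the former, we get
\begin{align*}
\tr X\Gamma^{21}&\simeq-\av{G^{22}}\,\mathsf a-\varrho\av{\hat G^{11}}\,\mathsf b(I),\\
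\tr CX^*\Gamma^{12}&\simeq-\av{G^{11}}\,\mathsf b(C)-\bar\varrho\av{C\hat G^{22}}\,\mathsf a.
\end{align*}
By Proposition \ref{weak} and Lemma \ref{det}, these become
\begin{align}
\tr X\Gamma^{21}&\simeq\av{Q_l}\,\mathsf a-\varrho\,\fm_{l'}\mathsf b(I),\label{s1}\\
\tr CX^*\Gamma^{12}&\simeq-\fm_l\mathsf b(C)+\bar\varrho\av{CQ_{l'}}\,\mathsf a.\label{s2}
\end{align}

The left-hand sides can also be computed directly. Since $X\Gamma^{21}=(H_l-\sqrt t\,V_l)\Gamma^{11}$,
\[
\tr X\Gamma^{21}=z\mathsf a+O_\omega(n^{-1/6})=(\av{Q_l}-\fm_l^{-1})\mathsf a+O_\omega(n^{-1/6}).
\]
So \eqref{s1} says that $\mathsf a\simeq\varrho\,\fm_l\fm_{l'}\mathsf b(I)$. Also $B_lX^*\Gamma^{12}=\Gamma^{22}$ and $Q_l=(I-\fm_lQ_l)B_l$, whence $\tr CQ_lX^*\Gamma^{12}=\mathsf b(C)-\fm_l\mathsf b(CQ_l)$. Using \eqref{s2} with $CQ_l$ in place of $C$, we obtain
\begin{equation}\label{ab}
\mathsf b(C)\simeq\bar\varrho\av{CQ_lQ_{l'}}\,\mathsf a,\qquad\bigl(1-|\varrho|^2\fm_l\fm_{l'}\av{Q_lQ_{l'}}\bigr)\mathsf a\simeq0.
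\end{equation}
By \eqref{crit},
\[
\fm_l\fm_{l'}\av{Q_lQ_{l'}}=1-\tfrac12\av{(\fm_lQ_l-\fm_{l'}Q_{l'})^2}\le1.
\]
Moreover,
\[
\fm_lB_l-\fm_{l'}B_{l'}=(I+\fm_lB_l)(\fm_lQ_l-\fm_{l'}Q_{l'})(I+\fm_{l'}B_{l'}).
\]
If $l\ne l'$, the left-hand side has Hilbert--Schmidt norm $\gtrsim\sqrt n$, by \eqref{sep} and \eqref{crit}. So the coefficient of $\mathsf a$ in the second relation of \eqref{ab} is bounded away from zero if $l\ne l'$ or $|\varrho|<1$. In these cases $\mathsf a\simeq0$ and $\mathsf b(C)\simeq0$.

Since $F$ is real, the corresponding relations for $\hat GJG$ follow by conjugating those for $GJ\hat G$ at $(\bar z,\bar w)$. This proves the second assertion. If $l'=l$ and $\varrho=1$, we get $\cT(\hat G)\simeq\av{Q_l^2-\fm_lQ_l^3}\,\mathsf a$, and \eqref{crit} gives the first.
\end{proof}

\subsection{The loop equation}

Let $F$ be one of the $\Phi_j$. For $z\in\mathbf W_l$ put
\begin{multline*}
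\mathcal L_{l,F}(z)=\E\Bigl[\Bigl((g_l(z)-\fm_{l,t})^2+\Bigl(\frac2\beta-1\Bigr)\frac{g_l'(z)}n\Bigr)F\Bigr]\\
+\frac2{\beta n^2}\sum_{j:\,l_j=l}\int\E\bigl[F_j\tr R_l(z)R_l(w)^2\bigr]\,d\nu_j(w).
\end{multline*}
We claim that
\begin{equation}\label{loop}
\mathcal L_{l,F}(z)=\sigma_l^{-3}(z-d_{l,t})\,\E F+O(n^{-2/3}\,\mathrm{err}).
\end{equation}
Apply Lemma \ref{expand} to $G=G_l(z)$. By \eqref{window} and \eqref{obs}, $\mathcal R=O_\omega(n^{-5/6}1_\Xi)$. In $\mathcal M$ we replace $A(g_l)$ by $A(\fm_l)$, omit the upper left block, and replace the second moments of $X$ by $1/n$ and $\rho/n$. By the Cauchy--Schwarz inequality each step costs $O_\omega(n^{-1}1_\Xi)$. For the entries of the off-diagonal blocks,
\[
\partial_{ab}F=-\sum_jF_j\int\partial_w\bigl(G_{l_j}(w)\bigr)_{ba}\,d\nu_j(w).
\]
The pairs $(a,b)=(i,\mu)$ produce the first trace in $\cT$, and the pairs $(\mu,i)$ produce the second. Thus
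\begin{multline*}
n^{2/3}\,\E[\cP(g_l)F]=-\E[\cT(G^\top)F]\\
-\sum_j\int\partial_w\E\bigl[\bigl(\cT(G_{l_j}(w))+\cT(G_{l_j}(w)^\top)\bigr)F_j\bigr]\,d\nu_j(w)+O(\mathrm{err}).
\end{multline*}
We insert Lemma \ref{two}. By Cauchy's formula on circles of radius $\eta_0/2$, the derivative in $w$ and the integration against $\nu_j$ multiply its error by $O(\eta_*/\eta_0)=O(n^{4\omega})$. The terms with $l_j\ne l$ disappear, and so do the transposed terms when $\beta=2$. On the left-hand side, Taylor's formula gives
\[
\cP(g_l)=\fm_l(z-d_{l,t})-\fm_l\sigma_l^3(g_l-\fm_{l,t})^2+O_\omega(n^{-1}).
\]
Dividing by $-\fm_l\sigma_l^3n^{2/3}$ and using $\tr R_l^2=ng_l'$, we obtain \eqref{loop}.

\subsection{Removing the Gaussian components}

For $t>0$, the derivative in $t$ of the expectation of a function of $\sqrt t\,V_l$ is given by the operator
\[
\frac1{2n}\sum_{a,b\le n}\Bigl(\partial_{ab}\partial_{ba}+\Bigl(\frac2\beta-1\Bigr)\partial_{ab}^2\Bigr).
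\]
It sends $ng_l$ to $ng_lg_l'+\frac12(2/\beta-1)g_l''$. The measure $\nu_j$ moves with velocity $-\fm_{l_j,t}$, which adds $-n\fm_{l,t}g_l'$ with $l=l_j$. The second derivatives of $\Phi$ contribute
\[
\frac1{\beta n}\sum_{j,j':\,l_j=l_{j'}}\Phi_{jj'}\iint\tr R_{l_j}(z)^2R_{l_j}(w)^2\,d\nu_j(z)\,d\nu_{j'}(w).
\]
Pairs with $l_j\ne l_{j'}$ are absent because the $V_l$ are independent. Adding these terms, we find the exact identity
\[
\frac d{dt}\E\Phi=\frac n2\sum_j\int\partial_z\mathcal L_{l_j,\Phi_j}(z)\,d\nu_j(z).
\]
The main term in \eqref{loop} has a constant derivative, and $\nu_j$ has total mass zero. So Cauchy's formula gives $|\frac d{dt}\E\Phi|\lesssim n^{1/3}\,\mathrm{err}$.

Fix $\omega$ so small that $n^{1/3}t_*n^{-\zeta_0+C\omega}=o(n^{-\zeta_0/2})$, and put $\bar p(h)=\sup_{t\le t_*}p_t(h)$. We integrate in $t$ and use \eqref{sandwich}. For every $s\in[0,t_*]$ this gives
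\[
\bar p(h)\le p_s(h+2h_0)+n^{-\zeta_0/2}\,\bar p(h+2h_0)+n^{-D}.
\]
Iterate this inequality $\lceil2D/\zeta_0\rceil$ times. As $D$ is arbitrary, for all $s,t\in[0,t_*]$ and $|h|\le1/2$ we get
\begin{equation}\label{compare}
p_t(h)\le(1+2n^{-\zeta_0/2})\,p_s(h+n^{-\omega/2})+n^{-D}.
\end{equation}

\subsection{Proof of Theorem \ref{general}}

It remains to evaluate $p_{t_*}$. Condition on $X$, fix $l$, and let $g$ and $m$ refer to $H=XB_lX^*$ at time $0$. We drop the index $l$.

The hypotheses of Lemma \ref{LY} hold w.o.p. Indeed, Proposition \ref{rigid} gives $\lambda_1(H)\le d+\eta_*/2$. If $\eta\ge\eta_*$ and $u-d\le\eta$, then $\Im m\gtrsim\sqrt\eta\ge n^{\omega}/(n\eta)$, so $\Im g\asymp\Im m$. If $y=u-d>\eta\ge\eta_*$, all eigenvalues are at distance at least $y/2$ from $u$, so
\[
\Im g(u+i\eta)/\eta\asymp\Im g(u+iy)/y\asymp y^{-1/2}.
\]

We next identify $\hat d_s$ and $\hat\sigma_s$ for $s\in[t_*/2,t_*]$. The substitution $\xi=f(w)$ shows that $\xi-sm(\xi)$ has minimum $d_s$ on $(d,\infty)$, attained at $\xi_s=f(\fm_s)$. Here $\xi_s-d\asymp s^2$. Since $m''=-f''/f'^3$ and $f'(\fm_s)=s$, we have $s^3m''(\xi_s)/2=-\sigma^3+O(s)$.

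Consider the circle with center $\xi_s$ and radius $(\xi_s-d)/2$. W.o.p. it lies at distance $\gtrsim s^2$ from the spectrum, and $|g'|+|m'|\lesssim1/s$ near it. Hence, on this circle,
\[
g-m\prec\min\{(n|\Im z|)^{-1},\,n^{-1/4}\}.
\]
By Cauchy's formula, $(g-m)^{(j)}\prec n^{-1}s^{-2-2j}$ for $j=0,1,2$ on the concentric disc of half the radius. On the real diameter of that disc, $-m''\asymp s^{-3}$ and $|m'''|\lesssim s^{-5}$. By convexity, $\hat\xi_s-\xi_s\prec(ns)^{-1}\asymp s^2n^{-3\omega}$. It follows that
\[
\hat d_s-d_s\prec n^{-2/3-\omega},\qquad\hat\sigma_s/\sigma-1\prec n^{-3\omega}.
\]

Given $X$, we carry out the couplings of Lemma \ref{LY} independently for $l=1,\dots,L$. The resulting $V_l'$ are independent. The thresholds are $O(\log^2n)$, so for some $\zeta'>0$ and all $|h|\le1$,
\[
\prod_l\Psi_n(x_l-h+n^{-\zeta'})-n^{-D}\le p_{t_*}(h)\le\prod_l\Psi_n(x_l-h-n^{-\zeta'})+n^{-D}.
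\]
Now use \eqref{compare} with $(t,s,h)=(0,t_*,0)$ and with $(t,s,h)=(t_*,0,-n^{-\omega/2})$. This proves Theorem \ref{general}.

\section{Completing the proofs}

By Lemma \ref{lags} the matrices $\pm B_\tau$, $1\le\tau\le\theta T$, are uniformly regular. Any two of them satisfy \eqref{sep}, because the trace of their product is zero or negative. By Appendix A, we may replace $\bM_n(\tau)$ by $c_nXB_\tau X^*$. Outside one exceptional event, this moves all the $\chi^\pm_{\tau,i}$ by at most $n^{-1/4}$.

Theorem \ref{strong} now follows from Proposition \ref{rigid} with $t=0$, a union bound over the lags and the Borel--Cantelli lemma. Theorem \ref{main}(ii) follows from Theorem \ref{general} and Lemma \ref{tail}.

\subsection{Proof of Theorem \ref{main}(i)}

Take $k=1$. We first show that for any $\zeta',D>0$, uniformly in $|x|\le\log n$ and $|h|\le n^{-\zeta'}$,
\begin{equation}\label{Gtail}
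\Psi_n(x+h)=(1+o(1))\,\oTW(x)+O(n^{-D}).
\end{equation}
Let $Z$ be an $n\times N$ matrix with independent entries, uniform on $\{\pm1\}$ if $\beta=1$ and on $\{\pm1,\pm i\}$ if $\beta=2$. For $X=Z/\sqrt n$ and $B=I_N$ we have $\fm=-(1+\sqrt{N/n})^{-1}$. The normalized eigenvalue in Theorem \ref{general} is then
\[
\frac{\lambda_1(ZZ^*)-(\sqrt n+\sqrt N)^2}{(\sqrt n+\sqrt N)^{4/3}(nN)^{-1/6}}.
\]
This is unchanged when $Z$ is replaced by $Z^*$. Take $N=2n$ and apply Theorem \ref{general} to both $Z$ and $Z^*$. For $|x|\le2\log n$ we get
\[
\Psi_n(x)\le(1+3n^{-\zeta})\Psi_{2n}(x-2n^{-\zeta})+3n^{-D},
\]
and the same inequality with $\Psi_n$ and $\Psi_{2n}$ exchanged. Iterate along $n,2n,4n,\dots$. The errors are summable and $\Psi_{2^jn}\to\oTW$. Hence, for $|x|\le1+\log n$, $\Psi_n(x)$ lies between the two quantities $(1\pm Cn^{-\zeta})\oTW(x\mp Cn^{-\zeta})\pm Cn^{-D}$. By Lemma \ref{tail}, a polynomially small shift changes $\oTW$ by a factor $1+o(1)$ in this range. This proves \eqref{Gtail}.

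Index the pairs (lag, sign) by $l$, let $\chi_l$ be the normalized largest eigenvalue of the truncated matrix, and put $\pi_l=\oTW(x_l)$. Theorem \ref{general} and \eqref{Gtail} give, uniformly over sets $\mathcal S$ of fixed size and over $|h|\le n^{-1/4}$,
\begin{equation}\label{kwise}
\PP(\chi_l>x_l+h\text{ for all }l\in\mathcal S)=(1+o(1))\prod_{l\in\mathcal S}\pi_l+O(n^{-D}),
\end{equation}
provided that $|x_l|\le\log n$. Monotonicity removes this restriction. If some $x_l>\log n$, both sides are $O(n^{-D})$. A condition with $x_l<-\log n$ lies between the condition at $-\log n$ and no condition.

Suppose first that $\sum_l\pi_l\le s$, where $s$ is a constant. There are $O(n^r)$ sets of size $r$. By \eqref{kwise} with $D>r$, the $r$th inclusion--exclusion sum equals $e_r+o(1)$, where $e_r\le s^r/r!$ is the $r$th elementary symmetric polynomial in the $\pi_l$. The Bonferroni inequalities give
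\[
\PP(\chi_l\le x_l+h\text{ for all }l)=\prod_l(1-\pi_l)+o(1).
\]
If $\sum_l\pi_l>s$, apply this to a subfamily whose sum lies in $[s-1,s]$. Both the probability and the product are then at most $e^{1-s}+o(1)$. Taking $h=\pm n^{-1/4}$ and letting $s\to\infty$ completes the proof.

\subsection{Proof of Theorem \ref{iff}}

The tail condition implies (b) and (c), and (d) is automatic. So (i) implies (ii). Clearly (ii) implies (iii). Suppose that (i) fails. Then for every constant $s>0$, the numbers $\pi_n=\PP(|\varepsilon_{11}|>s\sqrt n)$ satisfy $\limsup nT\pi_n>0$.

Fix $i\le n$ and $j\le T$, and put $\by=\be_{j+\tau}+1_{\{j>\tau\}}\be_{j-\tau}$. Then
\[
\bM_n(\tau)=\bM'+\frac1{2T}(\varepsilon_{ij}\ff_i\by^*+\bar\varepsilon_{ij}\by\ff_i^*),
\]
where $\bM'$ is formed from the vectors $\be_k'$ obtained by setting $\varepsilon_{ij}=0$. Let $\bv$ be the vector $\be_{j+\tau}$ with its $i$th coordinate set to zero, normalized to length one. If that vector is zero, take another coordinate vector. For $\bx\in\{\ff_i,\bv\}$, we have $\E|\bx^*\be_k'|^2\le1$ when $k\ne j+\tau$, and $\E|\bx^*\be'_{j+\tau}|^2\le n$. By the Cauchy--Schwarz inequality, the compression of $\bM'$ to the span of $\ff_i$ and $\bv$ has bounded expected norm. The law of large numbers gives $\by^*\bv/\sqrt n\to1$ in probability, and $\E|y_i|^2\le2$.

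Hence there is an event $\Omega_{ij}$, independent of $\varepsilon_{ij}$ and of probability at least $3/4$, on which the compression has norm at most $C$ and $|\by^*\bv|-|y_i|\ge\sqrt n/2$. Testing against $(\ff_i+e^{i\gamma}\bv)/\sqrt2$ with a suitable phase $\gamma$, we get
\[
\lambda_1(\bM_n(\tau))\ge sc_n/4-C\qquad\text{on }\Omega_{ij}\cap\{|\varepsilon_{ij}|>s\sqrt n\}.
\]
Choose $r=\min\{nT,\lfloor1/(4\pi_n)\rfloor\}$ positions $(i,j)$. The union of the corresponding events has probability at least $\frac34r\pi_n-\frac12(r\pi_n)^2\ge r\pi_n/2$, which does not tend to zero. Since $d_{n,\tau}$ is bounded and $s$ is arbitrary, (iii) fails.

\subsection{Proof of Theorem \ref{outlier}}

We use $y_k=\cos(\pi/(k+2))$ and the function $\mathcal H_q$ of Appendix B.4, which decreases on $(y_q,\infty)$ and satisfies $\mathcal H_q(y_{q+1})=\kappa_q$. Here $T=q\tau+r$ with $1\le r\le q$. The matrix $B_\tau$ has $r$ eigenvalues equal to $y_{q+1}$, and all the others are at most $y_q$. Let $B$ be obtained by lowering these $r$ eigenvalues to $y_q$, and let $\bv$ be one of the corresponding unit eigenvectors.

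For this $B$, the equation $f'(-1/x)=0$ reads $\mathcal H_q(x)+o(1)=c_n$. Since $c>\kappa_q$, its root converges to a point of $(y_q,y_{q+1})$. So $B$ is regular, and $1+\fm y_{q+1}$ is negative and bounded away from zero. The same is true of $1+m(u)y_{q+1}$ at $u=d+\delta$, for a small fixed $\delta>0$.

By Proposition \ref{rigid}, $\lambda_1(XBX^*)=d+o(1)$ w.o.p. Therefore $G$ is Lipschitz near $u$, and the first bound of Proposition \ref{weak} extends to this real point. Its lower right block gives $\bv^*X^*R(u)X\bv=m/(1+my_q)+o(1)$. Hence, w.o.p.,
\[
1+(y_{q+1}-y_q)\,\bv^*X^*R(u)X\bv=\frac{1+m(u)y_{q+1}}{1+m(u)y_q}+o(1)<0.
\]
The left-hand side is continuous on $[u,\infty)$ and tends to $1$ at infinity. So it has a zero beyond $u$, which is an eigenvalue of $XBX^*+(y_{q+1}-y_q)X\bv\bv^*X^*$. This matrix is at most $XB_\tau X^*$, whence $\lambda_1(XB_\tau X^*)>d+\delta$. On the other hand, $B_\tau-B$ has rank at most $q$, so $\lambda_{q+1}(XB_\tau X^*)\le d+o(1)$. The theorem follows.

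\appendix

\section{Truncation and centralization}

If $|\rho|=1$, all the $\varepsilon_{ij}$ are real multiples of one number of modulus one. This factor does not affect $\bM_n(\tau)$, so we may take them real.

By (c) there is a nonrandom sequence $\delta_n\to0$, with $\delta_n\ge1/\log n$, such that the event $\Omega_n=\{\max|\varepsilon_{ij}|\le\delta_n\sqrt n/2\}$ has probability tending to one. If the convergence in (c) is almost sure, we can also arrange that almost surely $\Omega_n$ holds for all large $n$. To see this, choose $n_k\uparrow\infty$ such that $\PP(\sup_{n\ge n_k}n^{-1/2}\max|\varepsilon_{ij}|>1/k)\le2^{-k}$, and let $\delta_n\ge2/k$ for $n_k\le n<n_{k+1}$.

Put $\hat X_{ij}=n^{-1/2}\varepsilon_{ij}1\{|\varepsilon_{ij}|\le\delta_n\sqrt n/2\}$ and $X=\hat X-\E\hat X$. Condition (b), with $p$ close to $4$, gives
\[
\E|\varepsilon_{ij}|^k1\{|\varepsilon_{ij}|>\delta_n\sqrt n/2\}\le n^{(k-4)/2+o(1)}\quad(k=1,2),\qquad\E|\hat X_{ij}|^4\le n^{-2+o(1)}.
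\]
These bounds imply \eqref{X}, and \eqref{rho} under (d). They also give $\|\E\hat X\|\le n^{-1+o(1)}$. On $\Omega_n$ we have $\bM_n(\tau)=c_n\hat XB_\tau\hat X^*$ for all the lags considered. By Proposition \ref{weak}, $\|X\|\lesssim1$ w.o.p. On the intersection of these events,
\[
\max_\tau\|\bM_n(\tau)-c_nXB_\tau X^*\|\le n^{-1+o(1)},
\]
and Weyl's inequality transfers this bound to the eigenvalues.

\section{Proofs of lemmas in Section 3}

\subsection{Proof of Lemma \ref{det}}

We have $f'(w)=w^{-2}-\av{Q(w)^2}$ and $f''(w)=-2w^{-3}+2\av{Q(w)^3}$, which give \eqref{crit}. The first identity there forces $|\fm|\asymp1$ and $\av{B^2}\asymp1$. The second can be written $-\fm\sigma^3=\av{B^2(I+\fm B)^{-3}}$, so $\sigma\asymp1$. The statements on $\fm_t$ and $d_t$ follow from the implicit function theorem.

The equation $f_t(w)=z$ has only one solution in the upper half plane. Indeed, taking imaginary parts shows that a solution satisfies $t+\av{|Q(w)|^2}<|w|^{-2}$. Two distinct solutions would satisfy $t+\av{Q(w)Q(w')}=1/(ww')$, which contradicts the Cauchy--Schwarz inequality.

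On a disc of fixed radius about $\fm_t$ we can write $f_t(w)-d_t=\gamma(w)^2$, where $\gamma$ is conformal, real and increasing on the real axis, and $|\gamma'|\asymp1$. By uniqueness, $m(z)=\gamma^{-1}(\sqrt{z-d_t})$ for $|z-d_t|\le2\delta_0$. This gives all the estimates there, since $\cP'(m)=-mf_t'(m)$.

Next, $w^2f_t'(w)=1-tw^2-\av{(wQ(w))^2}$ is increasing on $(\fm_t,0)$, because $|wb/(1+wb)|$ increases with $|w|$ for either sign of $b$. So $f_t$ increases from $d_t$ to $\infty$ on this interval, with derivative bounded below away from $\fm_t$. The inverse function theorem and uniqueness give the last assertion. They also give the estimates in a fixed neighborhood of $[d_t+\delta_0,C_0]$, where $\Im m\asymp\eta$.

In the rest of $\mathbf D$ we have $\eta\asymp1$, and hence $\Im m\asymp|m|\asymp1$. There we use $\|(I+mB)^{-1}\|\le|m|/\Im m$ and $|f_t'(m)|=1/|m'|\ge\eta^2$.

\subsection{Proof of Lemma \ref{stab}}

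At $\eta=C_0$, both $g$ and $m$ lie in the disc $|w|\le1/C_0$. There $\cP'(w)-z$ is bounded independently of $C_0$. So for large $C_0$, $\Lambda\le|\cP(g)|\le\Theta$ at this point.

Whenever $\Lambda\le\delta_1$, Taylor's formula gives $\alpha\Lambda\lesssim\Theta+\Lambda^2$. Let $\delta>0$ be a small constant. As $\alpha$ increases with $\eta$, the set where $\Theta\le\delta\alpha^2$ is an upper part of the segment. On it, either $\Lambda\le C\Theta/\alpha$ or $\Lambda\ge\min\{\delta_1,\alpha/C\}$, and these ranges are disjoint. By continuity the first alternative holds throughout.

On the lower part, $\alpha^2\lesssim\Theta=o(1)$. If $\Lambda\le\delta_1$, and $\delta_1$ is small enough, then
\[
|g-\fm_t|^2\lesssim|f_t(g)-d_t|\lesssim\alpha^2+\Theta.
\]
Thus $\Lambda\lesssim\sqrt\Theta=o(1)$, and by continuity $\Lambda$ never reaches $\delta_1$.

\subsection{Proof of Lemma \ref{res}}

By continuity it suffices to prove the identities for invertible $B$. Then $G^{-1}=W-\diag(z,B^{-1})$, and the equation $f_t(m)=z$ gives $\Pi^{-1}=-\diag(z,B^{-1})-S[\Pi]$. This proves \eqref{Piid}. The diagonal blocks of $G^{-1}G=I$ give
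\[
\av{\cD^{11}}=1+zg+tg^2+g\tilde g,\qquad Q(g)\cD^{22}=Q(g)+G^{22},
\]
and \eqref{Pid} follows.

Let $\bx'=(I,XB)\bx$. Then $JG\bx$ and $JG^*\bx$ are $R\bx'$ and $R^*\bx'$ padded with zeros, and $G_{\bx\bx}$ differs from $R_{\bx'\bx'}$ by a real constant. Part (ii) follows from $R^*R=RR^*=\Im R/\eta$ and the block form of $G$. The same representation shows that $\eta\Im G_{\bx\bx}$ is nondecreasing in $\eta$ and that $|\partial_\eta G_{\bx\bx}|\le\Im G_{\bx\bx}/\eta$. Integration gives (iii).

For (iv), let $\Delta$ be the $2\times2$ block of the change in $W$, and let $G_0$ be the corresponding block of $G$. The resolvent identity gives $(y_{ab})=\Delta(I+G_0\Delta)^{-1}$, and $\|G_0\Delta\|\le1/2$.

\subsection{Proof of Lemma \ref{lags}}

The spectrum of $B_\tau$ is symmetric, so it suffices to consider $+B_\tau$. We have $h_{n,\tau}(x)=c_nf(-1/x)$. Thus $\fm=-1/x_{n,\tau}$, and the formulas for the edge and the scale follow by differentiation.

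Let $b_{k,j}=\cos(\pi j/(k+2))$, $y_k=b_{k,1}$ and
\[
\mathcal H_k(x)=\frac1k\sum_{j=1}^{k+1}\frac{b_{k,j}^2}{(x-b_{k,j})^2},\qquad x>y_k,\ k\ge1.
\]
Each $\mathcal H_k$ decreases from $\infty$ to $0$. With $\varpi=r(q+1)/T$, the point $x_{n,\tau}$ solves
\begin{equation}\label{xeq}
\varpi\mathcal H_{q+1}(x)+(1-\varpi)\mathcal H_q(x)=c_n,
\end{equation}
where a term with coefficient zero is omitted.

We check that $\mathcal H_q(y_{q+1})=\kappa_q$. Put $k=q+3$, $x=\cos(\pi/k)$ and $\xi=\cot^2(\pi/k)$. The $b_{q,j}$ are the zeros of the Chebyshev polynomial $p$ defined by $p(\cos\gamma)=\sin((k-1)\gamma)/\sin\gamma$. This formula gives $xp'/p=k\xi$. The equation $(1-x^2)p''=3xp'-k(k-2)p$ gives $x^2p''/p=3k\xi^2-k(k-2)\xi$. Hence
\[
q\mathcal H_q(x)=\Bigl(\frac{xp'}p\Bigr)^2-\frac{x^2p''}p-\frac{2xp'}p+k-2=k(k-3)\xi^2+k(k-4)\xi+k-2=q\kappa_q.
\]
When $q$ increases by one, the first term of \eqref{kappa} increases by at least $1$, the second increases, and the third decreases by at most $1/2$. So $\kappa_q$ increases to infinity.

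Since $x_{n,\tau}>\lambda_1(B_\tau)\ge1/2$, we have $|\fm|\le2$. As $\lambda_1(B_\tau)\le y_{q+1}$, part (i) will follow if the left-hand side of \eqref{xeq} exceeds $c_n$ at some $x\ge y_{q+1}+\delta$, with $\delta>0$ independent of $n$ and $\tau$. Let $q_0=\#\{q:\kappa_q\le c\}$. Then $q_0\theta<1$, and so $q\ge q_0$. There are three cases.

First, for $x>1$, $\mathcal H_k(x)$ tends to $\pi^{-1}\int_0^\pi\cos^2\gamma\,(x-\cos\gamma)^{-2}d\gamma$ as $k\to\infty$. This integral diverges as $x\downarrow1$. A fixed $x>1$ therefore works for all $q$ beyond some $q_1$. Second, if $q_0<q\le q_1$, then $\mathcal H_q(y_{q+1})=\kappa_q>c$. So $\mathcal H_q$ and $\mathcal H_{q+1}$ both exceed $c$ at $y_{q+1}+\delta$ for small $\delta$. Third, if $q=q_0$, then $\varpi\ge1-q_0\theta>0$, and the first term of \eqref{xeq} alone is large enough for small $\delta$. This proves (i).

For (ii), put $x=\cosh\gamma$ and $s=\sqrt{x^2-1}$. The logarithmic derivative of the Chebyshev polynomial is
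\[
\sum_j\frac1{x-b_{k,j}}=\frac{(k+2)\coth((k+2)\gamma)}s-\frac x{s^2}.
\]
Hence, as $k\to\infty$,
\[
\sum_j\frac{xb_{k,j}}{x-b_{k,j}}=k\Bigl(\frac{x^2}s-x\Bigr)-x\Bigl(\frac xs-1\Bigr)^2+o(1),
\]
locally uniformly in $x>1$, together with the derivatives in $x$. Summing over the $\tau$ paths, which have $T$ edges in all, gives
\[
h_{n,\tau}(x)=h_{c_n}(x)-\frac\tau T\Bigl\{x\Bigl(\frac xs-1\Bigr)^2+o(1)\Bigr\}.
\]
Since $h_c''(x)=(x^2+2)(x^2-1)^{-5/2}>0$, the minimizers of $h_{n,\tau}$ and $h_{c_n}$ both tend to $x_c$. Evaluating the last display at these two points gives the expansion of $d_{n,\tau}$, and its second derivative gives $\sigma_{n,\tau}\to\sigma(c)$.

\end{document}
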